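\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\As}{\mathcal A}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Ns}{\mathcal N}
\newcommand{\Es}{\mathscr E}
\newcommand{\Os}{\mathscr O}
\newcommand{\gm}{\gamma_{-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Endpoint results for the inverse Gauss measure]{Sharp endpoint results of every order\\ for the inverse Gauss measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\As$ be the weighted Laplacian of the inverse Gauss measure $\gm$ on $\R^n$. For every $\lambda>-n$ we determine which imaginary powers and which Riesz transforms, of any order, of $\As+\lambda I$ map the atomic Hardy spaces $X^m_\mu(\gm)$ to $L^1(\gm)$, and which are of weak type $(1,1)$. The weak type bounds are dimension-free in the whole range. We identify the space of all integrable functions whose Riesz transforms of a given odd order are integrable. We also show that two spaces $X^1_\lambda(\gm)$ and $X^1_\mu(\gm)$ with $\lambda\ne\mu$ coincide exactly when $\lambda,\mu>4$.
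\end{abstract}
\maketitle

\section{Introduction}
Let $\gm$ be the inverse Gauss measure $\pi^{n/2}e^{|x|^2}\dd x$ on $\R^n$, and let $\As$ be the self-adjoint realization in $L^2(\gm)$ of $-\frac12\Delta-x\cdot\nabla$, first studied by Salogni~\cite{Sa}. Its spectrum is $\{n,n+1,\dots\}$, so the imaginary powers and the Riesz transforms
\[
(\As+\lambda I)^{iu},\quad u\in\R\setminus\{0\},\qquad \Rs^k_\lambda=\nabla^k(\As+\lambda I)^{-k/2},\quad k\geq1,
\]
are defined for every $\lambda>-n$. This paper is about their behaviour at $p=1$.

The starting point is the work of Bruno~\cite{Br}, who considered $k=1$ and $\lambda\ge0$. Besides the Hardy space $H^1(\gm)$ of Carbonaro, Mauceri and Meda~\cite{CMM}, he used smaller spaces $X^1_\mu(\gm)$, $\mu\geq0$, whose atoms annihilate the functions $v$ with $(\As+\mu I)v$ constant. He decided which of these spaces are mapped to $L^1(\gm)$ by $(\As+\lambda I)^{iu}$ and by $\Rs^1_\lambda$. For $\lambda<1$ none of them works for $\Rs_\lambda^1$, so the transform $\nabla\As^{-1/2}$ itself was left without a Hardy space endpoint. Whether the spaces $X^1_\mu(\gm)$ are pairwise distinct was also left open. He further obtained the weak type $(1,1)$ of the imaginary powers for $\lambda\geq0$ and of $\Rs^1_\lambda$ for $\lambda\geq1$. Bruno and Sj\"ogren~\cite{BS} then proved that $\Rs^k_0$ is of weak type $(1,1)$ if and only if $k\leq2$.

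\smallskip
We treat all orders and all translations. Let $X^m_\mu(\gm)$, $m\geq0$, be defined with $(\As+\mu I)^m$ in place of $\As+\mu I$, so that $X^0_\mu(\gm)=H^1(\gm)$. Spaces of this kind are due to Mauceri, Meda and Vallarino~\cite{MMVa}; for the Gauss measure see~\cite{BDS}. Theorems~\ref{teo:imag} and~\ref{teo:riesz} state that
\begin{itemize}
\item \emph{$(\As+\lambda I)^{iu}$ maps $X^m_\mu(\gm)$ boundedly to $L^1(\gm)$ if and only if $\lambda>0$, or $\lambda=\mu=0$ and $m\geq1$;}
\item \emph{a component of $\Rs^k_\lambda$ does so exactly in the cases of the following table.}
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\lambda<k$ & $\lambda=k$ & $\lambda>k$\\ \hline
$k$ odd & never & $\mu=\lambda$, $k\le2m$ & $k\leq2m$ ($k\le 2m+2$ if $n=1$)\\ \hline
$k$ even & $\mu=\lambda$, $k\le2m$ & $\mu=\lambda$, $k\le2m$ & $k\leq2m$ ($k\le 2m+2$ if $n=1$)\\ \hline
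\end{tabular}
\end{center}
\smallskip
The Hardy space theorems of~\cite{Br} are the cases $k=1$, $m\le1$, $\lambda,\mu\geq0$.

The entry ``never'' suggests replacing a scale of atomic spaces by the largest possible domain, namely the space of all $f\in L^1(\gm)$ with $\Rs^k_\lambda f\in L^1(\gm)$. Theorem~\ref{teo:FS} describes it by a characterization of Fefferman--Stein type. For odd $k$,
\begin{itemize}
\item \emph{if $\lambda\geq0$, this space consists of the sums $\sum_jc_j(\As+\lambda I)^{k/2}b_j$, where $(c_j)\in\ell^1$ and the $b_j$ are Sobolev atoms of order $k$ on admissible balls;}
\item \emph{if $\lambda<0$ it is trivial, and if $\lambda<k$ it contains no nonzero function of compact support.}
\end{itemize}
This provides the missing endpoint space for $\nabla\As^{-1/2}$, and shows that no choice of compactly supported atoms could have worked. The closest result we know is that of Martini, Meda, Vallarino and Veronelli~\cite{MMVV} (see also~\cite{MaMV}). They identify the first order Riesz--Hardy space on manifolds with spectral gap, positive injectivity radius and Ricci curvature bounded below, and show that it has no atomic characterization. Those results do not cover $\gm$, whose growth is superexponential. For the Laplacian with constant drift see Bui and Ly~\cite{BL}.

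Theorem~\ref{teo:incl} settles the question of~\cite{Br} about the spaces themselves:
\begin{itemize}
\item \emph{for $m\geq1$, $X^m_\lambda(\gm)\subseteq X^m_\mu(\gm)$ if and only if $\lambda=\mu$ or $\mu>2m+2$.}
\end{itemize}
Finally, Theorem~\ref{teo:weak} gives the exact range of the weak type:
\begin{itemize}
\item \emph{$(\As+\lambda I)^{iu}$ is of weak type $(1,1)$ if and only if $\lambda\geq-2$, and $\Rs^k_\lambda$ if and only if $k\leq2$ and $\lambda\geq k-2$. In these ranges the bounds are dimension-free.}
\end{itemize}
Here we use the obstacle method of Ouyang, Spector and Stockdale~\cite{OSS}, in the form given by Chen, Jiang, Li and Li~\cite{CJLL}. Their theorem contains the dimension-free bound for $\Rs^1_0$. The method has also been applied to second order Gaussian Riesz transforms~\cite{CCLZ} and to imaginary powers~\cite{He}, and we claim no novelty for its use when $\lambda\geq0$. What is new is the passage to negative translations, where the semigroup is not contractive on $L^1(\gm)$, down to the sharp endpoint.

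\smallskip
Our positive results on atoms follow the strategy of~\cite{MMVs,Br}: the resolvent preserves the support of an atom. The negative ones have two sources. A Mellin transform converts $(\As+\lambda I)^{-w}$ into the factor $(\lambda-z)^{-w}$, whose singularity must be cancelled. A rescaling around distant points converts $\As$ into a Laplacian with constant drift, to which the Fourier transform applies.

\subsection*{Structure of the paper and notation}
Section~\ref{sec:prel} contains the kernels and the Mellin transform. Section~\ref{sec:hardy} introduces and compares the Hardy spaces. Sections~\ref{sec:weak} and~\ref{sec:X} deal with the weak type and with the boundedness on $X^m_\mu(\gm)$, and Section~\ref{sec:FS} with the largest domain.

We always assume $\lambda,\mu>-n$. We write $\N=\{0,1,\dots\}$ and $\jp x=(1+|x|^2)^{1/2}$, and identify measures with their densities. The tensor $\nabla^kf$ of all $k$th derivatives carries the Euclidean norm. The symbols $L^p$ and $\|\cdot\|_p$ refer to Lebesgue measure. A ball $B$ has centre $c_B$ and radius $r_B$, and $sB$ is its concentric dilate. Constants implicit in $\lesssim$ and $\approx$ may depend on $n$ and on the parameters of the operators and spaces, but not on functions or balls.

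\section{Preliminaries}\label{sec:prel}
Let $\gamma=1/\gm$. The map $f\mapsto F=\gm f$ is an isometry of $L^1(\gm)$ onto $L^1$ and of $L^2(\gm)$ onto $L^2(\gamma)$. It turns $\partial_j$ and $\As$ into
\[
D_j=\partial_j-2x_j,\qquad L=-\tfrac12\Delta+x\cdot\nabla+n.
\]
We mostly work in this \emph{Lebesgue picture}. Both families of operators then take the form
\begin{equation}\label{R}
R=D^\alpha(L+\lambda)^{-w},\qquad k=|\alpha|,
\end{equation}
where either $k\geq1$ and $w=k/2$, or $k=0$ and $w=-iu\neq0$.

The Hermite polynomials $h_\beta$, normalized in $L^2(\gamma)$, satisfy $Lh_\beta=(n+|\beta|)h_\beta$ and $D_jh_\beta=-\sqrt{2(\beta_j+1)}\,h_{\beta+e_j}$. Let $\Es=e^{|x|^2/2}\mathcal S'(\R^n)$, the space of Hermite series with polynomially bounded coefficients. The operators $D_j$, $T_t=e^{-tL}$ and $(L+\lambda)^\zeta$, $\zeta\in\mathbb C$, act continuously on $\Es$, and the powers are bijective. Since $L^1$ embeds continuously in $\Es$, this defines $R$ on all of $L^1$. In particular, \emph{if $R$ maps a family of atoms to a bounded subset of $L^1$, then it is bounded on the space they generate.} The Hermite expansion also gives
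\begin{equation}\label{L2}
\|D^kF\|_{L^2(\gamma)}^2=2^k\big(L(L+1)\cdots(L+k-1)F,F\big)_{L^2(\gamma)}\approx\|(L+\lambda)^{k/2}F\|^2_{L^2(\gamma)}.
\end{equation}

\subsection{Kernels of integral operators}
By Mehler's formula, $T_t$ has the kernel
\begin{equation}\label{mehler}
T_t(x,y)=\nu_t^{-n/2}\gamma(\xi),\qquad \nu_t=e^{2t}-1,\quad \xi=\frac{x-e^ty}{\sqrt{\nu_t}}.
\end{equation}
Thus $T_t(x,y)\dd x=\gamma(\xi)\dd\xi$, the semigroup is contractive on $L^1$, and $\nabla T_t=e^{-t}T_t\nabla$. Differentiation gives $D_xT_t=-2(x+\xi/\sqrt{\nu_t})T_t$ and, more generally,
\begin{equation}\label{kerest}
|\nabla_y^jD^\alpha_xT_t(x,y)|\lesssim\Big(\frac{e^t\jp\xi}{\sqrt{\nu_t}}\Big)^j\Big(\jp x+\frac{\jp\xi}{\sqrt{\nu_t}}\Big)^{|\alpha|}T_t(x,y),\qquad j=0,1.
\end{equation}
If $F\in L^1$ has compact support, then outside this support
\begin{equation}\label{kernel}
D^\alpha(L+\lambda)^\zeta F=\frac1{\Gamma(-\zeta)}\int_0^\infty t^{-\zeta-1}e^{-\lambda t}D^\alpha T_tF\dd t,\qquad\zeta\in\mathbb C.
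\end{equation}
For $\Re\zeta<0$ this is the Gamma integral, valid in $\Es$ for any $F$. The general case follows by analytic continuation, as in~\cite[Section~2]{Br}. Indeed, locally uniformly off the support, $D^\alpha T_tF$ vanishes to infinite order at $t=0$ and is $O(e^{-nt})$ as $t\to\infty$.

\subsection{A Mellin transform}
For $F=\sum c_\beta h_\beta\in\Es$, the Gauss--Weierstrass transform $\Gs F=F*\gamma$ is the entire function $\sum c_\beta2^{|\beta|/2}x^\beta/\sqrt{\beta!}$. Hence $\Gs$ is injective and
\begin{equation}\label{G}
\Gs D_jF=-2x_j\Gs F,\qquad \Gs LF=(x\cdot\nabla+n)\Gs F,\qquad\Gs T_tF(x)=e^{-nt}\Gs F(e^{-t}x).
\end{equation}
For $\sigma\in S^{n-1}$ we set, whenever the integral converges absolutely,
\[
\widetilde F(z,\sigma)=\int_0^\infty\Gs F(s\sigma)\,s^{n+z-1}\dd s.
\]
Let $\Os_p$ be the class of functions continuous in $-n<\Re z\leq p$ and holomorphic in the interior. If $F$ has compact support, $\widetilde F$ is jointly continuous, and holomorphic in $\Re z>-n$. In that case~\eqref{G} and an integration by parts give $\widetilde{LF}=-z\widetilde F$.

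\begin{lemma}\label{lem:mellin}
Let $F\in L^1$.
\begin{itemize}
\item[\emph{(1)}] If $p\geq0$ and $\jp x^pF\in L^1$, then $\widetilde F(\cdot,\sigma)\in\Os_p$ for a.e.\ $\sigma$. If $\widetilde F(\cdot,\sigma)\equiv0$ for a.e.\ $\sigma$, then $F=0$.
\item[\emph{(2)}] Let $\Re w\geq0$ and $U=(L+\lambda)^{-w}F$, and suppose $D^\alpha U\in L^1$. Then for a.e.\ $\sigma$ we have $\widetilde U(\cdot,\sigma)\in\Os_{|\alpha|}$ and
\[
\widetilde U(z,\sigma)=(\lambda-z)^{-w}\widetilde F(z,\sigma),\qquad-n<\Re z<\min(0,\lambda).
\]
\item[\emph{(3)}] For each $\lambda$ and $\sigma$ there is $b\in C_c^\infty(B(0,1))$ with $\int b=0$ and $\widetilde b(\lambda,\sigma)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The function $\Gs F$ is continuous and $\jp x^p\Gs F\in L^1$. Use polar coordinates and the injectivity of the Mellin transform and of $\Gs$.

(2) By~\eqref{G}, $x^\alpha\Gs U\in L^1$. Since $\sigma^\alpha\ne0$ a.e., the first assertion follows as in (1). If $\Re w>0$, then
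\[
\Gs U(x)=\frac1{\Gamma(w)}\int_0^\infty t^{w-1}e^{-(n+\lambda)t}\Gs F(e^{-t}x)\dd t,
\]
and Fubini's theorem gives the identity. If $\Re w=0$, apply this computation to both sides of $(L+\lambda)^{-1}U=(L+\lambda)^{-w-1}F$.

(3) We have $\widetilde b(\lambda,\sigma)=\int b\,\Psi$, where $\Psi(y)=\int_0^\infty\gamma(s\sigma-y)s^{n+\lambda-1}\dd s$ is a multiple of the function $\Psi_{\lambda,\sigma}$ of~\cite{Br}. It is not constant on $B(0,1)$, because $\sigma\cdot\nabla\Psi(0)>0$.
\end{proof}

\section{Hardy spaces}\label{sec:hardy}
A ball $B$ is \emph{admissible} if $r_B\leq\min(1,1/|c_B|)$. In that case
\begin{equation}\label{adm}
\jp x\lesssim1/r_B\quad\text{and}\quad\gamma(x)\approx\gamma(c_B),\qquad x\in2B.
\end{equation}
The space \emph{generated} by a family of atoms consists of the sums $\sum c_ja_j$ with $(c_j)\in\ell^1$, normed by the infimum of $\sum|c_j|$. The spaces below are Banach spaces embedded in $L^1(\gm)$.

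\subsection{The spaces $X^m_\mu(\gm)$ and $Y^N(\gm)$}
\begin{definition}
Let $m,N\in\N$, and let $a$ and $b$ be supported in the closure of an admissible ball $B$.
\begin{itemize}
\item[(i)] $a$ is an \emph{$X^m_\mu$-atom} if $\|a\|_{L^2(\gm)}\leq\gm(B)^{-1/2}$ and $\int av\dd\gm=0$ whenever $v$ is smooth and $(\As+\mu I)^mv$ is constant near $\bar B$. These atoms generate $X^m_\mu(\gm)$.
\item[(ii)] $b$ is a \emph{Sobolev atom of order $N$} if $\|\nabla^Nb\|_{L^2(\gm)}\leq\gm(B)^{-1/2}$. These atoms generate $Y^N(\gm)$, and those with $\int b\dd\gm=0$ generate $Y^N_0(\gm)$.
\end{itemize}
\end{definition}
By elliptic regularity, $m=1$ gives the spaces of~\cite{Br}. The images of these spaces in the Lebesgue picture are denoted by $X^m_\mu$, $Y^N$ and $Y^N_0$. An \emph{$N$-bump} on an arbitrary ball $B$ is a function $b$ supported in $\bar B$ with $\|\nabla^Nb\|_2\leq|B|^{-1/2}$. By Poincar\'e's inequality,
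\begin{equation}\label{bump}
\|\nabla^jb\|_2\lesssim r_B^{N-j}|B|^{-1/2}\quad(j\leq N),\qquad\|b\|_1\lesssim r_B^N.
\end{equation}
By Leibniz's rule, Poincar\'e's inequality and~\eqref{adm}, Sobolev atoms of order $N$ correspond, up to uniform constants, to $N$-bumps on admissible balls.

\begin{lemma}\label{lem:atoms}
Up to uniform constants, the $X^m_\mu$-atoms on $B$ are the functions $(L+\mu)^mb$, where $b$ is a $2m$-bump on $B$ with $\int b=0$. Thus $(L+\mu)^m\colon Y^{2m}_0\to X^m_\mu$ is an isomorphism.
\end{lemma}
\begin{proof}
We argue in $L^2(\gm)$. Let $a$ be an atom and $b=(\As+\mu I)^{-m}a$. If $\varphi\in C_c^\infty$ is constant near $\bar B$, then $\int b\varphi\dd\gm=\int a\,(\As+\mu I)^{-m}\varphi\dd\gm=0$. So $b$ is supported in $\bar B$ and has integral zero. Conversely, if $b$ has these properties, integration by parts shows that $(\As+\mu I)^mb$ has the required cancellation. The size conditions are equivalent by~\eqref{L2}.
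\end{proof}

\subsection{Dependence on the translation}
\begin{theorem}\label{teo:incl}
Let $m\geq1$. Then $X^m_\lambda(\gm)\subseteq X^m_\mu(\gm)$ if and only if $\lambda=\mu$ or $\mu>2m+2$.
\end{theorem}

\begin{lemma}\label{lem:large}
Let $b$ be an $N$-bump with $\int b=0$ on any ball $B$, and let $s=1+r_B\sup_B\jp x$. Then $\|b\|_{Y^N_0}\lesssim s^{N+1}$.
\end{lemma}
\begin{proof}
By Bogovski\u\i's theorem~\cite[Section~III.3]{Ga} and scaling, $b=\operatorname{div}Z$, where $Z$ is supported in $\bar B$ and $\|\nabla^{N+1}Z\|_2\lesssim|B|^{-1/2}$. Put $\delta=r_B/s$. Cover $\bar B$ by $O(s^n)$ balls of radius $\delta$, centred in $B$ and with bounded overlap. These balls are admissible. Take a subordinate partition of unity with $|\nabla^j\phi_i|\lesssim\delta^{-j}$. Then $b=\sum_i\operatorname{div}(\phi_iZ)$, and each term has integral zero. By the Cauchy--Schwarz inequality and~\eqref{bump},
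\[
\|b\|_{Y^N_0}\lesssim\sum_i\delta^{n/2}\|\nabla^{N+1}(\phi_iZ)\|_2\lesssim(s\delta)^{n/2}\sum_{j=0}^{N+1}\delta^{-j}\|\nabla^{N+1-j}Z\|_2\lesssim s^{N+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:incl}]
Put $N=2m$. By Lemma~\ref{lem:atoms}, the inclusion means that $(L+\mu)^{-m}(L+\lambda)^m$ preserves $Y^N_0$.

Let $b$ be an $N$-bump with integral zero on an admissible ball $B$. By~\eqref{mehler},
\[
T_tb=\int_{\R^n}b_{t,\xi}\,\gamma(\xi)\dd\xi,\qquad b_{t,\xi}(x)=e^{-nt}b\big(e^{-t}(x-\sqrt{\nu_t}\,\xi)\big).
\]
The function $e^{Nt}b_{t,\xi}$ is an $N$-bump on the image of $B$ under $y\mapsto e^ty+\sqrt{\nu_t}\,\xi$. This ball has radius $e^tr_B$, and on it $\jp x\lesssim e^t\jp\xi/r_B$. Lemma~\ref{lem:large} gives
\[
\|b_{t,\xi}\|_{Y^N_0}\lesssim e^{-Nt}\big(e^{2t}\jp\xi\big)^{N+1}=e^{(N+2)t}\jp\xi^{N+1}.
\]
The same lemma shows that $(t,\xi)\mapsto b_{t,\xi}\in Y_0^N$ is continuous. If $\mu>N+2$, the integral $(L+\mu)^{-1}b=\iint e^{-\mu t}\gamma(\xi)b_{t,\xi}\dd\xi\dd t$ therefore converges in $Y^N_0$, with a uniform bound. Hence $(L+\mu)^{-1}(L+\lambda)=I+(\lambda-\mu)(L+\mu)^{-1}$ is bounded on $Y^N_0$, and the inclusion follows.

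Conversely, suppose that the inclusion holds and that $\mu\leq N+2$. For $\chi\in C^\infty(S^{n-1})$ and $\Re z>-n$, put $\Theta_z=\gamma*\big(|x|^z\chi(x/|x|)\big)$. Then
\[
\int_{S^{n-1}}\widetilde F(z,\sigma)\chi(\sigma)\dd\sigma=\int F\,\Theta_z
\]
if $F$ has compact support, or if $F\in L^1$ and $\Re z\leq0$. By Lemma~\ref{lem:mellin}\,(3), we can choose $b$ and $\chi$ with $\int b\,\Theta_\mu\neq0$. By assumption, $U=(L+\mu)^{-m}(L+\lambda)^mb$ has an atomic decomposition $\sum c_jb_j$ in $Y^N_0$.

Splitting $|x|^z\chi$ into a compactly supported integrable function and a smooth symbol, we see that $|\nabla\Theta_z(y)|\lesssim\jp y^{\Re z-1}$, locally uniformly in $z$. If $\Re z\leq N+2$ and $b_j$ lives on a ball of radius $r$, its cancellation, \eqref{adm} and~\eqref{bump} give $|\int b_j\Theta_z|\lesssim r^{N+1}r^{-N-1}=1$. So $M(z)=\sum c_j\int b_j\Theta_z$ belongs to $\Os_{N+2}$. By Lemma~\ref{lem:mellin}\,(2) and analytic continuation,
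\[
(\mu-z)^mM(z)=(\lambda-z)^m\int b\,\Theta_z,\qquad-n<\Re z\leq N+2.
\]
At $z=\mu$ this gives $\lambda=\mu$.
\end{proof}

\section{Weak type $(1,1)$}\label{sec:weak}
Weak type estimates are understood for functions in $L^1(\gm)\cap L^2(\gm)$.

\begin{theorem}\label{teo:weak}
Let $\lambda>-n$, $u\neq0$ and $k=|\alpha|\geq1$.
\begin{itemize}
\item[\emph{(i)}] $(\As+\lambda I)^{iu}$ is of weak type $(1,1)$ if and only if $\lambda\geq-2$.
\item[\emph{(ii)}] $\partial^\alpha(\As+\lambda I)^{-k/2}$ is of weak type $(1,1)$ if and only if $k\leq2$ and $\lambda\geq k-2$.
\end{itemize}
In these ranges, the weak type norms of $(\As+\lambda I)^{iu}$ and of the full tensor $\Rs^k_\lambda$ are at most $C(1+(n+\lambda)^{-1})$. The constant $C$ depends only on $u$ in \emph{(i)} and is absolute in \emph{(ii)}.
\end{theorem}
In this section $C$ never depends on $n$ or $\lambda$, and $\omega(x)=n+|x|^2$.

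\subsection{Non-negative translations}
The next lemma is a case of~\cite[Theorem~1.3]{CJLL}. We include a short proof.

\begin{lemma}\label{lem:obst}
Let $\lambda\geq0$ and $S=(\As+\lambda I)^s$, with $s=\frac12$ or $s=1$. Let $0\leq f\in L^1(\gm)\cap L^2(\gm)$ and $\tau>0$. Then $f=h+Sv$, where $0\leq v\in\operatorname{Dom}(S)$, $0\leq h\leq\tau$, $\|h\|_{L^1(\gm)}\leq\|f\|_{L^1(\gm)}$, and $h=\tau$ a.e.\ on $\{v>0\}$.
\end{lemma}
\begin{proof}
By subordination, $P=(I+\varepsilon S)^{-1}$ preserves positivity and is contractive on $L^1(\gm)$. Its norm on $L^2(\gm)$ is less than $1$. So $v\mapsto(Pv+\varepsilon f-\varepsilon\tau)_+$ has a fixed point $v_\varepsilon\geq0$ in $L^2(\gm)$. Put
\[
h_\varepsilon=f-\varepsilon^{-1}(I-P)v_\varepsilon=\min(\tau,f+\varepsilon^{-1}Pv_\varepsilon).
\]
The set $\{v_\varepsilon>0\}$ has finite measure, and $h_\varepsilon=\tau$ on it. Thus $v_\varepsilon\in L^1(\gm)$, and $\int h_\varepsilon\dd\gm\leq\int f\dd\gm$. Along a sequence $\varepsilon\to0$, $h_\varepsilon$ has a weak limit $h$ in $L^2(\gm)$. Since $S^{-1}$ is compact, $v_\varepsilon=(S^{-1}+\varepsilon)(f-h_\varepsilon)$ converges strongly to $v=S^{-1}(f-h)$. The bounds on $h_\varepsilon$ and the identity $(\tau-h_\varepsilon)v_\varepsilon=0$ pass to the limit.
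\end{proof}

Suppose that $Q$ is bounded on $L^2(\gm)$ and that $|Qf|\leq|Qh|+\kappa h$ a.e.\ on $\{v=0\}$. Since $\tau\gm\{v>0\}\le\|f\|_{L^1(\gm)}$ and $\|h\|_{L^2(\gm)}^2\leq\tau\|f\|_{L^1(\gm)}$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\tau\,\gm\{|Qf|>\tau\}\leq\big(1+(\|Q\|+\kappa)^2\big)\|f\|_{L^1(\gm)}.
\end{equation}
It suffices to treat $f\geq0$. We apply~\eqref{cheb} three times.

\smallskip
\textbf{1.} Let $Q=\Rs^k_\lambda$, with $k=1,2$ and $s=k/2$. Then $\|Q\|^2\leq8$ by~\eqref{L2}. Moreover $Qf-Qh=\nabla^kv$ vanishes a.e.\ on $\{v=0\}$, because $v\in W^{k,2}_{\rm loc}$.

\smallskip
\textbf{2.} Let $Q=A^{iu}$, with $A=\As+\lambda I$ and $s=\frac12$. For $\Re\zeta=\frac12$ the spectral theorem gives
\[
\Gamma(-\zeta)A^\zeta v=\lim_{\varepsilon\to0}\int_\varepsilon^\infty t^{-\zeta-1}(e^{-tA}v-v)\dd t\quad\text{in }L^2(\gm).
\]
Since $e^{-tA}v\geq0$, a.e.\ on $\{v=0\}$ we get
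\[
|\Gamma(-\tfrac12-iu)|\,|A^{1/2+iu}v|\leq\Gamma(-\tfrac12)A^{1/2}v=2\sqrt\pi\,(h-f)\leq2\sqrt\pi\,h.
\]
As $Qf-Qh=A^{1/2+iu}v$, \eqref{cheb} holds with $\kappa$ depending only on $u$. This completes the positive part of Theorem~\ref{teo:weak} for $\lambda\geq0$.

\smallskip
\textbf{3.} Let $Q=\omega\As^{-1}$, with $\lambda=0$ and $s=1$. Then $Qf=Qh$ on $\{v=0\}$. Multiplication by $e^{|x|^2/2}$ conjugates $\As$ to the operator $H=\frac12(-\Delta+\omega)\geq n$ on $L^2$. For a Schwartz function $\varphi$, integration by parts gives
\[
\|\omega\varphi\|_2^2\leq2\Re(H\varphi,\omega\varphi)+n\|\varphi\|_2^2\leq3\|H\varphi\|_2\|\omega\varphi\|_2.
\]
So $\|Q\|\leq3$, and \emph{$\omega\As^{-1}$ is of weak type $(1,1)$ with an absolute constant.}

\subsection{Negative translations}
Let $k\in\{0,1\}$ and $k-2\leq\lambda<0$, and let $w$ be as in~\eqref{R}. By the Hermite expansion,
\[
D^k(L+\lambda)^{-w}-D^kL^{-w}=\frac1{\Gamma(w)}\int_0^\infty t^{w-1}(e^{-\lambda t}-1)D^kT_t\dd t.
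\]
We estimate $I_t=t^{k/2-1}(e^{-\lambda t}-1)|D^k_xT_t(x,y)|$ separately for $t\le t_0$ and $t>t_0$, where $e^{2t_0}=2\omega(x)$.

Let $t\leq t_0$. If $k=0$, then $I_t\leq2e^{2t}T_t\leq4\omega T_t$. If $k=1$, we use $t^{-1/2}(e^t-1)\leq\min(e^t,\sqrt{\nu_t})$ to get $I_t\leq2(e^t|x|+|\xi|)T_t$. Here $e^t|x|\leq2\omega$. Also $|\xi|\leq\varrho+|\xi|^4\varrho^{-3}$ with $\varrho=(ne^t)^{2/3}\leq2\omega$. In both cases, therefore,
\[
I_t\leq C\big(\omega+n^{-2}e^{-2t}|\xi|^4\big)T_t(x,y).
\]
After integration in $t$, the first term is dominated by the kernel of $\omega L^{-1}$, which was treated in \textbf{3}. The second gives an operator of norm at most $C$ on $L^1$, since $\int|\xi|^4\gamma(\xi)\dd\xi\leq n^2$.

Let $t>t_0$. Then $\nu_t\geq1$ and $\nu_t^{-n/2}\leq(1-\frac1{2n})^{-n/2}e^{-nt}\leq2e^{-nt}$. Hence $I_t\leq C\pi^{-n/2}\omega^{k/2}e^{-(n+\lambda)t}$. Since $k-\lambda\leq2$,
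\[
\int_{t_0}^\infty I_t\dd t\leq\frac{C}{n+\lambda}\,\pi^{-n/2}\omega^{1-n/2}.
\]
In the original picture this part of the operator is thus bounded pointwise by $C(n+\lambda)^{-1}\|f\|_{L^1(\gm)}\psi$, where $\psi=\pi^{-n/2}\omega^{1-n/2}\gamma$ is radially decreasing. Differentiation shows that $\int_0^\rho e^{s^2}s^{n-1}\dd s\leq2e^{\rho^2}\rho^n/(n+\rho^2)$. It follows that $\psi(x)\,\gm(B(0,|x|))\leq4/\Gamma(n/2)$, so $\|\psi\|_{L^{1,\infty}(\gm)}\leq C$. The positive part of Theorem~\ref{teo:weak} is proved.

\subsection{Sharpness}
Suppose that the operator~\eqref{R} is of weak type $(1,1)$ in the original picture, and let $K$ be the kernel given by~\eqref{kernel}. Let $E$ be a compact subset of the shell $\rho-1/\rho\leq|x|\leq\rho$, on which $\gamma$ is essentially constant. Approximating a point mass at $y\notin E$, we obtain
\begin{equation}\label{shell}
|E|\min_{x\in E}|K(x,y)|\lesssim1.
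\end{equation}
Fix $\sigma_0\in S^{n-1}$ with no zero coordinate, and let $\rho\to\infty$.

Take first $y=0$ and $x=\rho\sigma$. In~\eqref{kernel}, the range $t\leq1$ contributes $O(e^{-c\rho^2})$. In the rest put $e^t=\rho/s$. Then $\rho^{n-k}D^\alpha_xT_t(x,0)$ tends to $(-2\sigma)^\alpha\pi^{-n/2}s^ne^{-s^2}$, and it is $O(s^n\jp s^ke^{-s^2})$ by~\eqref{kerest}. The ratio $t/\log\rho$ tends to $1$, and both it and its reciprocal are at most $1+|\log s|$. By dominated convergence,
\[
K(\rho\sigma,0)=(c\,\sigma^\alpha+o(1))\,\rho^{k-n-\lambda}(\log\rho)^{w-1},\qquad c\neq0,
\]
uniformly in $\sigma$. Let $E$ be the part of the shell in a narrow cone around $\sigma_0$. Then $|E|\approx\rho^{n-2}$, and~\eqref{shell} forces $\lambda\geq k-2$.

Next, following the approach of~\cite{BS} for $\lambda=0$, take $y=\rho\sigma_0/2$ and $x=\rho\sigma_0+x'$ with $|x'|\leq2$. If $|t-\log2|\geq\frac12$, then $|\xi|\gtrsim\rho(1+t^{-1/2})$, and this range contributes $O(e^{-c\rho^2})$. In the rest put $t=\log2+s/\rho$. Then $\xi\to(x'-s\sigma_0)/\sqrt3$ and $\jp\xi\gtrsim|s|$. By dominated convergence,
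\[
\rho^{1-k}K(x,y)\longrightarrow c\,\sigma_0^\alpha\int_\R e^{-|x'-s\sigma_0|^2/3}\dd s,\qquad c\neq0,
\]
uniformly in $x'$. The part of the shell where $|x'|\leq2$ has measure $\approx1/\rho$, so~\eqref{shell} forces $k\leq2$. This completes the proof of Theorem~\ref{teo:weak}.\qed

\section{Boundedness from $X^m_\mu(\gm)$ to $L^1(\gm)$}\label{sec:X}
\begin{theorem}\label{teo:imag}
Let $m\in\N$ and $u\neq0$. Then $(\As+\lambda I)^{iu}$ is bounded from $X^m_\mu(\gm)$ to $L^1(\gm)$ if and only if either $\lambda>0$, or $\lambda=\mu=0$ and $m\geq1$.
\end{theorem}

\begin{theorem}\label{teo:riesz}
Let $m\in\N$ and $k=|\alpha|\geq1$. Then $\partial^\alpha(\As+\lambda I)^{-k/2}$ is bounded from $X^m_\mu(\gm)$ to $L^1(\gm)$ if and only if one of the following holds:
\begin{itemize}
\item[\emph{(i)}] $\lambda>k$ and $k\leq2m$;
\item[\emph{(ii)}] $\lambda>k$, $n=1$ and $k\leq2m+2$;
\item[\emph{(iii)}] $\lambda=\mu$, $k\leq2m$, and either $\lambda=k$ or $k$ is even.
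\end{itemize}
\end{theorem}

\subsection{Proof of the sufficiency}
\begin{lemma}\label{lem:off}
Let $B$ be an admissible ball of radius $r$, let $b\in L^1$ be supported in $\bar B$, and let $k=|\alpha|\geq0$. Assume one of the following:
\begin{itemize}
\item[\emph{(a)}] $\Re\zeta>0$ and $\lambda\geq k$;
\item[\emph{(b)}] $\Re\zeta<0$ and $\lambda>k$;
\item[\emph{(c)}] $\Re\zeta=0$, $\lambda>k$ and $\int b=0$.
\end{itemize}
Then
\[
\|D^\alpha(L+\lambda)^\zeta b\|_{L^1((2B)^c)}\lesssim r^{-k-2\max(\Re\zeta,0)}\|b\|_1.
\]
\end{lemma}
\begin{proof}
Let $\|b\|_1=1$ and $y\in\bar B$. Since $x=e^ty+\sqrt{\nu_t}\,\xi$, \eqref{adm} gives
\[
\jp x+\jp\xi/\sqrt{\nu_t}\lesssim e^t\jp\xi\,(r^{-1}+t^{-1/2}).
\]
If $t\leq r^2$ and $x\notin2B$, then $r\leq|x-y|\lesssim t/r+\sqrt t\,|\xi|\lesssim\sqrt t\,\jp\xi$. By~\eqref{kerest}, for every $M$,
\[
\|D^\alpha T_tb\|_{L^1((2B)^c)}\lesssim t^{-k/2}(t/r^2)^M.
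\]
So the range $t\leq r^2$ in~\eqref{kernel} contributes $O(r^{-k-2\Re\zeta})$.

If $t\geq r^2$, then~\eqref{kerest} gives $\|D^\alpha T_tb\|_1\lesssim e^{kt}r^{-k}$. This settles (a) and (b). If $\int b=0$, the case $j=1$ of~\eqref{kerest} improves the last bound by the factor $r(1+t^{-1/2})$. Then (c) follows from $\int_{r^2}^\infty r(1+t^{-1/2})e^{(k-\lambda)t}\dd t/t\lesssim1$.
\end{proof}

Let $R$ be as in~\eqref{R}, and let $a$ be an $X^m_\mu$-atom on a ball $B$ of radius $r$. It is enough to bound $\|Ra\|_1$ uniformly. Since $R$ is bounded on $L^2(\gamma)$, the Cauchy--Schwarz inequality and~\eqref{adm} give $\|Ra\|_{L^1(2B)}\lesssim1$. By Lemma~\ref{lem:atoms}, $a=(L+\mu)^mb$, where $b$ is supported in $\bar B$, $\int b=0$ and $\|b\|_1\lesssim r^{2m}$. Hence
\begin{equation}\label{expand}
Ra=\sum_{j=0}^m\binom mj(\mu-\lambda)^{m-j}D^\alpha(L+\lambda)^{j-w}b.
\end{equation}
We estimate this sum on $(2B)^c$.

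\smallskip
\textbf{1.} Let $\lambda>k$ and $0\le k\leq2m$. Since $\max(\Re(j-w),0)\leq m-k/2$, Lemma~\ref{lem:off} bounds each term by a multiple of $r^{-2m}\|b\|_1\lesssim1$.

\smallskip
\textbf{2.} Let $\lambda=\mu$. Only the term $j=m$ remains. If $m-w\in\N$, it vanishes outside $\bar B$. If $\lambda=k$ and $\Re(m-w)>0$, Lemma~\ref{lem:off}\,(a) applies. This proves the sufficiency in Theorem~\ref{teo:imag} and in cases (i) and (iii) of Theorem~\ref{teo:riesz}.

\smallskip
\textbf{3.} Let $n=1$, $\lambda>k$ and $k\in\{2m+1,2m+2\}$. Then $b=g'$, with $g$ supported in $\bar B$ and $\|g\|_1\lesssim r^{2m+1}$. In one dimension $Dg'=-2(L-1)g$, and $D(L+\lambda)^\zeta=(L+\lambda-1)^\zeta D$. Thus
\[
D^k(L+\lambda)^\zeta b=-2D^{k-1}(L+\lambda-1)^{\zeta+1}g+2\lambda D^{k-1}(L+\lambda-1)^\zeta g.
\]
For $\zeta=j-k/2$, the exponents on the right are real and at most $m+1-k/2$. A term with exponent zero vanishes outside $\bar B$. By Lemma~\ref{lem:off}\,(a) and (b), the others are bounded by a multiple of $r^{-2m-1}\|g\|_1\lesssim1$. This proves the sufficiency of (ii).\qed

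\subsection{Proof of the necessity}
Suppose that $R$ is bounded from $X^m_\mu$ to $L^1$.

\smallskip
\textbf{1.} Let $\lambda\leq k$. Take $b$ as in Lemma~\ref{lem:mellin}\,(3), so that $\widetilde b(\lambda,\sigma)\neq0$ on a nonempty open subset of the sphere. Apply part (2) of that lemma to $F=(L+\mu)^mb\in X^m_\mu$. For some $\sigma$ in this subset, the function
\[
(\lambda-z)^{-w}(\mu-z)^m\,\widetilde b(z,\sigma),\qquad -n<\Re z<\lambda,
\]
extends to an element of $\Os_k$. The factor $(\lambda-z)^{-w}$ has no finite limit as $z\uparrow\lambda$. Hence $\mu=\lambda$ and $\Re(m-w)\geq0$, and $m\geq1$. If $\lambda<k$, then $(\lambda-z)^{m-w}$ must even be holomorphic at $\lambda$, so that $m-w\in\N$. This proves the necessity in Theorem~\ref{teo:imag}, and in Theorem~\ref{teo:riesz} when $\lambda\leq k$.

\smallskip
\textbf{2.} Let $\lambda>k\geq1$. Fix $\sigma\in S^{n-1}$ with no zero coordinate, and $b\in C_c^\infty(B(0,1))$ with $\int b=0$. For $0<\varepsilon\leq\frac12$, put $c_\varepsilon=\sigma/\varepsilon$ and $b_\varepsilon(x)=\varepsilon^{2m-n}b((x-c_\varepsilon)/\varepsilon)$. The functions $a_\varepsilon=(L+\mu)^mb_\varepsilon$ are bounded in $X^m_\mu$. As $\varepsilon\to0$,
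\[
\phi_\varepsilon(x):=\varepsilon^na_\varepsilon(c_\varepsilon+\varepsilon x)\longrightarrow\phi(x):=(-\tfrac12\Delta+\sigma\cdot\nabla)^mb(x)
\]
uniformly, with supports in the unit ball. Let $g_s(x)=(\pi s)^{-n/2}e^{-|x|^2/s}$. By~\eqref{mehler}, the function $U_\varepsilon(x)=\varepsilon^{n-k}\big((L+\lambda)^{-k/2}a_\varepsilon\big)(c_\varepsilon+\varepsilon x)$ equals
\[
\frac1{\Gamma(k/2)}\int_0^\infty t^{k/2-1}e^{-\lambda\varepsilon^2t}\int g_{s(2+\varepsilon^2s)}\big(x-y-s(\sigma+\varepsilon^2y)\big)\phi_\varepsilon(y)\dd y\dd t,
\]
where $s=(e^{\varepsilon^2t}-1)/\varepsilon^2\geq t$. The inner integral is at most $\|\phi_\varepsilon\|_\infty$ in modulus. For $x$ in a compact set and $t$ large, it is $O(e^{-c\min(t,\varepsilon^{-2})})$, and $\lambda\varepsilon^2t+c\min(t,\varepsilon^{-2})\gtrsim\sqrt t$. By dominated convergence, $U_\varepsilon$ tends pointwise and locally boundedly to
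\[
U(x)=\frac1{\Gamma(k/2)}\int_0^\infty t^{k/2-1}(g_{2t}*\phi)(x-t\sigma)\dd t.
\]
This integral converges in $L^1(\jp x^{-M}\dd x)$ for large $M$. So $U$ is tempered, and for $\eta\neq0$ its Fourier transform is $q(\eta)^{m-k/2}\hat b(\eta)$, where $q(\eta)=\frac12|\eta|^2+i\sigma\cdot\eta$.

Now $\|(\nabla-2\sigma-2\varepsilon^2x)^\alpha U_\varepsilon\|_1=\|Ra_\varepsilon\|_1\lesssim1$. Hence $(\nabla-2\sigma)^\alpha U$ is a finite measure, and its Fourier transform
\[
(i\eta-2\sigma)^\alpha q(\eta)^{m-k/2}\,\hat b(\eta)
\]
has a finite limit at $\eta=0$. Choose $b=\theta\cdot\nabla\varphi$, with $|\theta|=1$ and $\int\varphi=1$. If $n\geq2$, take $\theta\perp\sigma$. On the line $\eta=s\theta$, the transform is asymptotic to a nonzero multiple of $s|s|^{2m-k}$, which forces $k\leq2m$. If $n=1$, its modulus is $\approx|\eta|^{m+1-k/2}$, which forces $k\leq2m+2$. Theorems~\ref{teo:imag} and~\ref{teo:riesz} are proved.\qed

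\section{The largest domain of the Riesz transforms}\label{sec:FS}
Let $H^1_{k,\lambda}(\gm)$ be the space of all $f\in L^1(\gm)$ with $\Rs^k_\lambda f\in L^1(\gm)$, normed by $\|f\|_{L^1(\gm)}+\|\Rs^k_\lambda f\|_{L^1(\gm)}$.

\begin{theorem}\label{teo:FS}
Let $k$ be odd.
\begin{itemize}
\item[\emph{(i)}] If $\lambda\geq0$, then $(\As+\lambda I)^{k/2}$ is an isomorphism of $Y^k(\gm)$ onto $H^1_{k,\lambda}(\gm)$.
\item[\emph{(ii)}] If $\lambda<0$, then $H^1_{k,\lambda}(\gm)=\{0\}$.
\item[\emph{(iii)}] If $0\leq\lambda<k$, $f\in H^1_{k,\lambda}(\gm)$ and $\jp x^pf\in L^1(\gm)$ for some $p>\lambda$, then $f=0$.
\end{itemize}
\end{theorem}

We do not treat even $k$: already on Euclidean space, the Riesz transforms of even order do not characterize the Hardy space.

\subsection{Proof of Theorem~\ref{teo:FS}, (ii) and (iii)}
Let $F=\gm f$ and $U=(L+\lambda)^{-k/2}F$, and put $p=0$ in case (ii). By Lemma~\ref{lem:mellin}, for a.e.\ $\sigma$ both $\widetilde F(\cdot,\sigma)$ and $\widetilde U(\cdot,\sigma)$ are holomorphic in the strip $-n<\Re z<\min(p,k)$, which contains $\lambda$. There $\widetilde F^2=(\lambda-z)^k\widetilde U^2$. Since $k$ is odd, the two sides cannot vanish to the same finite order at $\lambda$. So $\widetilde F(\cdot,\sigma)\equiv0$, and $F=0$.\qed

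\subsection{Proof of Theorem~\ref{teo:FS}, (i)}
We reduce the statement to the classical space $H^1(\R^n)$ by means of three lemmata. Put
\[
\Ns_k(U)=\sum_{j=0}^k\|\jp x^{k-j}\nabla^jU\|_1.
\]

\begin{lemma}\label{lem:hardy}
If $U\in\Es$ and $D^kU\in L^1$, then $\Ns_k(U)\lesssim\|D^kU\|_1$.
\end{lemma}
\begin{proof}
Let $f\in\gamma\Es=e^{-|x|^2/2}\mathcal S'$ satisfy $\jp x^j\nabla f\in L^1(\gm)$, where $j\geq0$. Every mollification of $f$ tends to zero at infinity, and the mollifications of $\nabla f$ converge in $L^1$. Hence $|f(\rho\sigma)|\leq\int_\rho^\infty|\nabla f(s\sigma)|\dd s$ almost everywhere. Since
\[
\int_0^s\jp\rho^{j+1}\rho^{n-1}e^{\rho^2}\dd\rho\lesssim\jp s^js^{n-1}e^{s^2},
\]
Fubini's theorem gives $\|\jp x^{j+1}f\|_{L^1(\gm)}\lesssim\|\jp x^j\nabla f\|_{L^1(\gm)}$. Applying this successively to the derivatives of $\gamma U$, we get $\|\jp x^{k-j}D^jU\|_1\lesssim\|D^kU\|_1$ for $j\leq k$. It remains to write $\nabla=D+2x$.
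\end{proof}

Cover $\R^n$ by balls $B_i$ of radius $r_i=1/(8\jp{c_{B_i}})$ with bounded overlap. Take $\phi_i\in C_c^\infty(B_i)$ with $\phi_i\geq0$, $\sum\phi_i=1$ and $|\nabla^j\phi_i|\lesssim r_i^{-j}$. Every ball contained in $4B_i$ is admissible. Let $\Lambda=(-\frac12\Delta)^{1/2}$.

\begin{lemma}\label{lem:comm}
If $\lambda\geq0$ and $\Ns_1(V)<\infty$, then
\[
\sum_i\|\Lambda(\phi_iV)-\phi_i(L+\lambda)^{1/2}V\|_1\lesssim\Ns_1(V).
\]
\end{lemma}
\begin{proof}
Let $P_t=e^{t\Delta/2}$, $V_t=e^{-\lambda t}T_tV$ and $E_i(t)=\phi_iV_t-P_t(\phi_iV)$. In the sense of distributions,
\[
\Lambda(\phi_iV)-\phi_i(L+\lambda)^{1/2}V=\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}E_i(t)\dd t.
\]
So it suffices to prove that $\int_0^\infty t^{-3/2}\sum_i\|E_i(t)\|_1\dd t\lesssim\Ns_1(V)$. Since $\sum_j\Ns_1(\phi_jV)\lesssim\Ns_1(V)$, we may assume that $V$ is supported in one ball $B_j$, of radius $r$. Then $\Ns_1(V)\approx r^{-1}\|V\|_1+\|\nabla V\|_1$.

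The bound $\sum_i\|E_i(t)\|_1\leq2\|V\|_1$ takes care of $t\geq r^2$. For $t\leq r^2$, differentiate $P_{t-s}(\phi_iV_s)$ in $s$ to get
\[
E_i(t)=-\int_0^tP_{t-s}\big[\tfrac12V_s\Delta\phi_i+\nabla\phi_i\cdot\nabla V_s+\phi_i\,(x\cdot\nabla+n+\lambda)V_s\big]\dd s.
\]
By the bounded overlap, \eqref{mehler} and $\nabla T_s=e^{-s}T_s\nabla$,
\[
\sum_i\|E_i(t)\|_1\lesssim\int_0^t\big(\|\jp x^2V_s\|_1+\|\jp x\nabla V_s\|_1\big)\dd s\lesssim\frac tr\,\Ns_1(V).
\]
Integration against $t^{-3/2}$ over $(0,r^2)$ completes the proof.
\end{proof}

The third lemma is a localized form of the atomic decomposition of Hardy--Sobolev spaces, which goes back to Strichartz~\cite{Str}.

\begin{lemma}\label{lem:dec}
Let $v\in L^1$ be supported in a ball $B$, and suppose $\nabla^kv\in H^1(\R^n)$. Then $v=\sum c_jb_j$, where the $b_j$ are $k$-bumps on balls contained in $4B$ and $\sum|c_j|\lesssim\|\nabla^kv\|_{H^1(\R^n)}$.
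\end{lemma}
\begin{proof}
By scaling, let $B=B(0,1)$. Choose a real radial $\varphi\in C_c^\infty(B)$ such that $\psi=\Delta^k\varphi$ satisfies $\int_0^\infty\hat\psi(t\eta)^2\dd t/t=1$ for $\eta\ne0$. With $\psi_t=t^{-n}\psi(\cdot/t)$,
\[
v=\Phi*v+\int_0^1t^k\psi_t*G(\cdot,t)\frac{\dd t}t,\qquad G(y,t)=t^{-k}(\psi_t*v)(y)\,\mathbf 1_{\{t<1\}},
\]
where $\Phi\in L^2$ is supported in $2\bar B$. The first term is a multiple of a $k$-bump on $3B$, since $\|\nabla^k\Phi*v\|_2\leq\|\Phi\|_2\|\nabla^kv\|_1$.

For $t<1$, $G$ is a finite sum of functions $\psi^\alpha_t*\partial^\alpha v$, with $|\alpha|=k$ and $\psi^\alpha\in C_c^\infty$ of integral zero. By the square function estimate in $H^1(\R^n)$, $G$ lies in the tent space $T^1_2$. The atomic decomposition of~\cite{CMS} gives $G=\sum c_jA_j$ with $\sum|c_j|\lesssim\|\nabla^kv\|_{H^1(\R^n)}$. Here $A_j$ is supported in the tent over a ball $B'_j$, and $\iint|A_j|^2\dd y\dd t/t\leq|B_j'|^{-1}$.

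Multiply each $A_j$ by the indicator of $2B\times(0,1)$, outside which $G$ vanishes, and discard the null terms. If $B'_j$ has radius less than $1$, it lies in $4B$. Otherwise we may replace it by $3B$, at the cost of a constant. The function $b_j=\int_0^1t^k\psi_t*A_j(\cdot,t)\dd t/t$ is then supported in $\bar B'_j$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $\|\nabla^kb_j\|_2\lesssim|B'_j|^{-1/2}$. Since $\iint t^k|A_j|\dd y\dd t/t\lesssim1$, we may sum under the integral sign, and $v=\Phi*v+\sum c_jb_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:FS}, \emph{(i)}]
Let $b$ be a $k$-bump on an admissible ball $B$, and let $F=(L+\lambda)^{k/2}b$. The Riesz transform of $F$ is $D^kb$, and $\|D^kb\|_1\lesssim1$. By~\eqref{L2} and~\eqref{adm}, $\|F\|_{L^1(2B)}\lesssim1$. By Lemma~\ref{lem:off}\,(a) with $\alpha=0$, $\|F\|_{L^1((2B)^c)}\lesssim r_B^{-k}\|b\|_1\lesssim1$. Thus $(\As+\lambda I)^{k/2}$ maps $Y^k(\gm)$ boundedly, and injectively, into $H^1_{k,\lambda}(\gm)$.

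Conversely, let $F\in L^1$ and $U=(L+\lambda)^{-k/2}F$, and suppose $\|F\|_1+\|D^kU\|_1\leq1$. We show that $\|U\|_{Y^k}\lesssim1$. Write $k=2l+1$ and $V=(L+\lambda)^lU$, so that $F=(L+\lambda)^{1/2}V$. By Lemma~\ref{lem:hardy}, $\Ns_1(V)\lesssim\Ns_k(U)\lesssim1$. Lemma~\ref{lem:comm} then gives
\[
\sum_i\big(\|\Lambda(\phi_iV)\|_1+\|\nabla(\phi_iV)\|_1\big)\lesssim1.
\]
The Euclidean Riesz transforms of $\Lambda(\phi_iV)$ are constant multiples of the derivatives of $\phi_iV$. These transforms characterize $H^1(\R^n)$ and are bounded on it~\cite[Chapter~III]{St}. Therefore
\begin{equation}\label{H1V}
\sum_i\|\nabla(\phi_iV)\|_{H^1(\R^n)}\lesssim1.
\end{equation}

Let $Z_i=(-\frac12\Delta)^l(\phi_iU)-\phi_iV$, which is zero if $k=1$. The terms of order $2l$ cancel. So $Z_i=\sum_{|\beta|<2l}p_{i,\beta}\,\partial^\beta U$, with $p_{i,\beta}\in C_c^\infty(B_i)$ and $|\nabla^jp_{i,\beta}|\lesssim r_i^{|\beta|-2l-j}$. The function $\nabla Z_i$ is supported in $B_i$ and has integral zero. Sobolev's inequality, with $q=n/(n-1)\in(1,\infty]$, gives
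\[
\|\nabla Z_i\|_{H^1(\R^n)}\lesssim r_i\|\nabla Z_i\|_q\lesssim r_i\|\nabla^2Z_i\|_1\lesssim\sum_{j=0}^kr_i^{j-k}\|\nabla^jU\|_{L^1(B_i)}.
\]
The sum over $i$ is $\lesssim\Ns_k(U)\lesssim1$. Together with~\eqref{H1V} and the boundedness of the Riesz transforms on $H^1(\R^n)$, this yields
\[
\sum_i\|\nabla^k(\phi_iU)\|_{H^1(\R^n)}\lesssim\sum_i\|\nabla\Delta^l(\phi_iU)\|_{H^1(\R^n)}\lesssim1.
\]
Finally, apply Lemma~\ref{lem:dec} to each $\phi_iU$. The resulting bumps live on admissible balls, and so $U=\sum_i\phi_iU$ satisfies $\|U\|_{Y^k}\lesssim1$.
\end{proof}

\end{document}
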